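\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\gr{\operatorname{Gr}}
\newcommand\gri{\operatorname{Gr}_{\mathrm I}}
\newcommand\res{\operatorname{Res}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\SL{\operatorname{SL}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Prym varieties and stationary flows]{Prym varieties, stationary flows\\ and the isotropic Sato Grassmannian}
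\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the Grassmannian of isotropic subspaces of a formal covering of degree $n\geq 3$. First, all its points come from algebraic curves: the maximal ones are spaces of sections of rank $n$ sheaves with canonical determinant. Second, in the characterization of Prym varieties of G\'omez Gonz\'alez, Mu\~noz Porras and Plaza Mart\'{\i}n, the finite dimensionality of the orbit can be replaced by the stationarity of a single flow, and the group of prime order by any finite group. No system of equations can take the place of that flow, and the bound $n\geq 3$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two objectives. The first is to find all the solutions, for $n\geq 3$, of the multilinear residue equation that G\'omez Gonz\'alez, Mu\~noz Porras and Plaza Mart\'{\i}n (\cite{GMP}) attach to a formal covering of degree $n$. The second is to improve their characterization of Prym varieties, by replacing its finiteness hypothesis with a condition on a single flow and its group of prime order with an arbitrary finite group.

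In \cite{GMP} the covering is cyclic of prime degree, and two conditions are imposed on a point $U$ of the Sato Grassmannian. One is that the orbit of $U$ under the formal Prym group be finite dimensional. This is what produces a curve with an automorphism and a sheaf on it (\cite{GMP}, Theorem~4.12). The other is that $U$ be isotropic for the $n$-form $\res(u_1\wedge\dots\wedge u_n)$. Once the curve is known to exist, this places the sheaf in the Prym variety (\cite{GMP}, Theorem~4.14). Finite dimensionality is also the basis of Mulase's characterization of Jacobians (\cite{Mul}), of the work of Shiota and Plaza Mart\'{\i}n on double coverings (\cite{Sh,Pl}), of the theorem of Li and Mulase on arbitrary coverings (\cite{LM}), and of the characterization of Jacobians with automorphisms in \cite{GMPRR}. It requires that the stationary flows have finite codimension among all flows. We shall see that for $n\geq 3$ isotropy does almost all of this work.

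After fixing notation in \S2, we show in \S3 that isotropy alone produces a curve. Every isotropic point has finite codimension in a maximal one, and the maximal ones are exactly the spaces of sections of rank $n$ sheaves with canonical determinant, in a suitable sense when the curve is singular (Theorem~\ref{thm:isotropic}). No finiteness hypothesis is made. The proof uses the spectral field of Casper, Horozov, Iliev and Yakimov (\cite{CHIY}). The idea that a multiplicative condition on a subspace can force a curve to exist also appears in the equations of the moduli of curves (\cite{MP}), in the results of Ostapenko and Abedin on subalgebras of loop algebras (see \cite{Ab}, \S2), and in Freiman's theorem for function fields (\cite{BCZ,CZ}).

Prym varieties are characterized in \S4. For any finite group, an isotropic point comes from a covering of curves with that group if and only if one generating flow is stationary (Theorem~\ref{thm:main}). In the setting of \cite{GMP} with $p$ odd this gives a dichotomy: either the Prym flows are linearly independent, or they span the finite dimensional tangent space of a Prym variety (Corollary~\ref{cor:prime}). It is natural to ask whether the remaining flow can be removed too, perhaps at the cost of more equations. It cannot, because both behaviours are Zariski dense in the isotropic Grassmannian (Theorem~\ref{thm:dense}). If $n=2$, or if isotropy is dropped, even infinitely many stationary flows are not enough (Remark~\ref{rem:sharp}).

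Finally, in \S5 we prove that the residue equation also defines the correct infinitesimal structure on the moduli space of smooth curves with a bundle of canonical determinant.

All our statements concern points of the Grassmannian. We do not treat characterizations by finitely many equations for theta functions, such as Krichever's for curves with an involution (\cite{Kr}). The base field is $\C$, points are $\C$-valued unless otherwise stated, and results of \cite{GMP} are numbered as in the arXiv version.

\section{Formal coverings with a group action}

Put $K=\C((z))$ and $K^+=\C[[z]]$. A formal covering of degree $n\geq 2$ is a $K$-algebra
$$V=\C((z_1))\times\dots\times\C((z_r)),\qquad z=(z_1^{e_1},\dots,z_r^{e_r}),\qquad n=e_1+\dots+e_r .$$
We set $V^+=\prod_i\C[[z_i]]$ and fix an arbitrary subgroup $G\subseteq\aut_KV$. It is finite and preserves $V^+$. The \emph{Galois case} is the one where $|G|=n$ and $V^G=K$. Every finite group occurs in this way, with any cyclic subgroup as the stabilizer of a factor. The case of \cite{GMP} is the Galois case with $G=\Z/p$, and the case of \cite{LM} is $G=1$.

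The Grassmannian $\gr(V)$ parametrizes the $\C$-subspaces $U\subset V$ for which $U\cap V^+$ and $V/(U+V^+)$ are finite dimensional (\cite{AMP}). The index of $U$ is $\chi(U)=\dim (U\cap V^+)-\dim V/(U+V^+)$. An element $f\in V$ defines a flow on $\gr(V)$, whose tangent vector at $U$ is the map $U\to V/U$ given by multiplication by $f$.

As in \cite{GMP}, we let the flows act on the family $U_G=(\sigma U)_{\sigma\in G}$. The flows that are \emph{stationary} at $U_G$ form the $G$-stable $\C$-algebra
$$B_U=\{f\in V : f\cdot\sigma U\subseteq\sigma U\text{ for all }\sigma\in G\}.$$
We also put $A_U=B_U\cap K=\{a\in K: aU\subseteq U\}$.

The formal Prym group $\Pi$ consists of the formal units of $V$ with constant norm. Its Lie algebra is $\fp=\{f\in V:\tr f\in\C\}$, and its subgroup $\bar\Pi^+$ has Lie algebra $\fp^+=\fp\cap V^+$. The tangent space to the orbit $\Pi(U_G)/\bar\Pi^+$ is
$$T_U=\fp\big/(\fp\cap B_U+\fp^+).$$
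We say that the orbit is \emph{finite dimensional} if $\dim T_U<\infty$. In the setting of \cite{GMP} this is equivalent to its being algebraizable (\cite{GMP}, Lemma~4.9 and Theorem~4.11).

\begin{defn}
An element $f\in V$ is \emph{generating} if its conjugates $\sigma(f)$, $\sigma\in G$, generate $V$ as a $K$-algebra, and for each $i$ some conjugate has non-constant $i$-th component.
\end{defn}

\begin{lem}\label{lem:prime}
In the Galois case with $n$ prime, every $f\in\fp$ not lying in $V^+$ is generating.
\end{lem}

\begin{proof}
The group $G$ permutes the factors of $V$ transitively and $f$ has a pole, so the condition on components holds. Also $r=1$ or $r=n$. Since $\fp\cap K=\C$, the $G$-stable subalgebra generated by the conjugates of $f$ is larger than $K$. If $r=1$, it is a field whose degree divides $n$. If $r=n$, it corresponds to a $G$-stable partition of the factors into more than one block, and the blocks have equal size. In both cases it is $V$.
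\end{proof}

\section{Isotropic subspaces in infinite Grassmannians}

\subsection{Discrete and cocompact subspaces}\hfill

Let $M$ be a finite dimensional $K$-vector space. A lattice is a finitely generated $K^+$-submodule $\Lambda$ that spans $M$. A $\C$-subspace $U\subseteq M$ is \emph{discrete} if $U\cap\Lambda$ is finite dimensional, and \emph{cocompact} if $M/(U+\Lambda)$ is finite dimensional. Neither notion depends on $\Lambda$. We write $\gr(M)$ for the set of subspaces with both properties. We write $U\sim U'$ if $U\cap U'$ has finite codimension in both $U$ and $U'$; this relation preserves both properties.

\begin{lem}\label{lem:basic}
\hfill
\begin{enumerate}
\item If $U\subseteq U'$, with $U$ cocompact and $U'$ discrete, then both lie in $\gr(M)$ and $U\sim U'$.
\item A cocompact subspace spans $M$ over $K$. Its image under a surjective $K$-linear map is cocompact.
\item Let $M\times M'\to K\,dz$ be a perfect $K$-bilinear pairing, and let $\perp$ refer to its residue. If $U$ is cocompact, then $U^\perp$ is discrete. If $U$ is discrete, then $U^{\perp\perp}=U$ and every linear form on $U$ is given by an element of $M'$.
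\item Let $U\in\gr(M)$ and let $\psi\colon M\to M'$ be $K$-linear with kernel $M_0$. Then $U\cap M_0\in\gr(M_0)$ if and only if $\psi(U)$ is discrete.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel of $U'/U\to M/(U+\Lambda)$ is a quotient of $U'\cap\Lambda$.

(2) The second claim is clear. For the first, apply it to the quotient of $M$ by the $K$-span of the subspace.

(3) The subspace $\Lambda^\perp$ is a lattice, and $U^\perp\cap\Lambda^\perp$ embeds in the dual of $M/(U+\Lambda)$. The linear forms given by elements of $M'$ are those that vanish on some lattice. A discrete subspace meets a small lattice in $0$, so every linear form on it extends to one of these. Applying this to $U+\C v$ with $v\notin U$ gives $U^{\perp\perp}=U$.

(4) With $U_0=U\cap M_0$ and $\Lambda_0=\Lambda\cap M_0$, the snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
U\cap\Lambda\to\psi U\cap\psi\Lambda\to\frac{M_0}{U_0+\Lambda_0}\to\frac{M}{U+\Lambda}\to\frac{\psi M}{\psi U+\psi\Lambda}\to0 .
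\end{equation}
The first and fourth terms are finite dimensional, so the second is if and only if the third is.
\end{proof}

By (2), a point $U\in\gr(V)$ lies in none of the $r$ maximal ideals of $V$, so it contains a unit $u$ of $V$. Since $B_Uu\subseteq U$, the algebras $B_U$ and $A_U$ are always discrete.

We use the Krichever correspondence in the following form (\cite{SW}, \S6; \cite{Mul2}; \cite{LM}). The subalgebras $A\subset K$ that lie in $\gr(K)$ are the rings $H^0(X-x,\cO_X)$, where $X$ is an integral projective curve, $x$ is a smooth point, and an isomorphism $\widehat\cO_{X,x}\simeq K^+$ is given. By Serre duality, $A^\perp=H^0(X-x,\omega_X)\subset K\,dz$, where $\omega_X$ is the dualizing sheaf. The $A$-submodules $U\in\gr(V)$ are the spaces $H^0(X-x,E)$, where $E$ is a torsion free coherent sheaf of rank $n$ with an isomorphism $\phi\colon\widehat E_x\simeq V^+$. Such a $U$ is finitely generated over $A$ and satisfies
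$$U\otimes_AK=V,\qquad H^0(X,E)=U\cap V^+,\qquad H^1(X,E)=V/(U+V^+).$$

\subsection{Subspaces with discrete exterior square}\hfill

The spectral field of $W\in\gr(K)$, introduced in \cite{CHIY}, is
$$F_W=\{a\in K:\dim(aW+W)/W<\infty\}.$$
It is a ring, and it depends only on the class of $W$ under $\sim$. If $0\neq a\in F_W$, then $aW\sim W$ by Lemma~\ref{lem:basic}(1), so $F_W$ is a field.

\begin{lem}\label{lem:field}
Let $W\in\gr(K)$ satisfy $W\subseteq F_W$. Then $F_W$ is the function field of a smooth projective curve $\wt X$, and $K$ is its completion at a point $x$. Moreover $W\sim\wt A$, where $\wt A=H^0(\wt X-x,\cO_{\wt X})$.
\end{lem}

\begin{proof}
Put $F=F_W$. Note that a cocompact subspace of $K$ contains elements of every sufficiently large pole order.

Let $f\in F$ have a pole of order $d\geq1$. We claim that
\begin{equation}\label{eq:fg}
W\subseteq\C[f]\cdot S\quad\text{for some finite dimensional }S\subset W.
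\end{equation}
The subspace $W'=\{w\in W: fw\in W\}$ has finite codimension in $W$. So there is an $m$ such that, for each $k>m$, some $w'\in W'$ has pole order $k-d$. Put $S=W\cap z^{-m}K^+$. If $w\in W$ has pole order $k>m$, then $w'$ and $w-cfw'$, for a suitable $c\in\C$, are elements of $W$ of smaller pole order. The claim follows by induction on $k$.

Such an $f$ exists because $W\subseteq F$. Given finitely many $a_j\in F$, there is a non-zero $w\in W$ with $a_jw\in W\subseteq\C(f)S$ for all $j$. Therefore $[F:\C(f)]\leq\dim S$, and $F$ is the function field of a smooth projective curve $\wt X$. The valuation of $K$ defines a point $x\in\wt X$. Since $F$ contains elements of consecutive pole orders, its completion at $x$ is $K$.

Now apply \eqref{eq:fg} to a non-constant $f\in\wt A$. It shows that $W$ lies in the fractional ideal $\wt AS\subset F$. Since $\wt AS\sim\wt A$ is discrete, Lemma~\ref{lem:basic}(1) gives $W\sim\wt A$.
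\end{proof}

For $U\subseteq V$, let $\wedge^kU\subseteq\wedge^k_KV$ be the $\C$-span of the products of $k$ elements of $U$.

\begin{prop}\label{prop:square}
Let $U\in\gr(V)$ be such that $\wedge^2U$ is discrete. Then there is a subalgebra $\wt A=H^0(\wt X-x,\cO_{\wt X})\in\gr(K)$, with $\wt X$ smooth, such that:
\begin{enumerate}
\item $U_u:=\{a\in K: au\in U\}\sim\wt A$ for every non-zero $u\in U$;
\item $\wt U:=\wt A\cdot U$ lies in $\gr(V)$, and so contains $U$ with finite codimension.
\end{enumerate}
\end{prop}

\begin{proof}
The map $v\mapsto u\wedge v$ has kernel $Ku$ and sends $U$ into $\wedge^2U$. By Lemma~\ref{lem:basic}(4), $U_u\in\gr(K)$. Note that $1\in U_u$.

Let $u,v\in U$ be independent over $K$, and let $U_uU_v$ be the span of the products. Then $U_uU_v\cdot u\wedge v\subseteq\wedge^2U$, so $U_uU_v$ is discrete. It contains the cocompact subspaces $U_u$, $U_v$ and $aU_v$, for $0\neq a\in U_u$. By Lemma~\ref{lem:basic}(1),
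$$U_u\sim U_v\sim aU_v .$$
Two proportional vectors of $U$ can be compared with a third one independent of both. Hence all the $U_u$ are equivalent under $\sim$. They have a common spectral field $F$, and they are all contained in it. Lemma~\ref{lem:field} now gives $\wt X$ and (1).

Choose a $K$-basis $v_1,\dots,v_n$ of $V$ contained in $U$. Then $U_0=\bigoplus U_{v_i}v_i$ is cocompact, so it has finite codimension in $U$. For $0\neq u\in U$, the infinite dimensional subspace $U_uu\subseteq U$ must meet $U_0$. Thus $au\in\bigoplus Fv_i$ for some non-zero $a\in U_u\subseteq F$, and therefore $U\subseteq\bigoplus Fv_i$. As $U\sim\bigoplus\wt Av_i$, there is a common denominator $0\neq b\in\wt A$ with
\begin{equation}\label{eq:denominator}
\wt U\subseteq b^{-1}\textstyle\bigoplus_i\wt Av_i .
\end{equation}
The right hand side is discrete, and (2) follows.
\end{proof}

\subsection{Classification of isotropic subspaces}\hfill

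Fix a $K$-linear isomorphism $\Delta\colon\wedge^n_KV\to K\,dz$ that maps $\wedge^n_{K^+}V^+$ onto $K^+dz$. A subspace $U$ is \emph{isotropic} if
\begin{equation}\label{eq:isotropic}
\res\Delta(u_1\wedge\dots\wedge u_n)=0\qquad\text{for all }u_1,\dots,u_n\in U .
\end{equation}
These equations define the closed subscheme $\gri(V)\subset\gr(V)$. In \cite{GMP}, Theorem~3.7, they are written as one residue identity for the Baker--Akhiezer function. The normalization of $\Delta$ is harmless. Indeed, every element of $K^*$ is the norm of a unit $v\in V$, and replacing $U$ by $vU$ does not change $B_U$.

Let $(X,x,z,E,\phi)$ be a Krichever datum as above. A morphism $\delta\colon\wedge^nE\to\omega_X$ is \emph{compatible} if its completion at $x$ is $\Delta$. We say that $E$ \emph{has canonical determinant} if there is a compatible surjection $\delta$ that induces an isomorphism
\begin{equation}\label{eq:selfdual}
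E\overset\sim\longrightarrow{\mathcal H}om(\wedge^{n-1}E,\omega_X).
\end{equation}
If $E$ is locally free, for instance if $X$ is smooth, this simply says that $\delta$ is an isomorphism $\det E\simeq\omega_X$. In that case Riemann--Roch gives $\chi(E)=(n-2)(1-p_a(X))$.

\begin{thm}\label{thm:isotropic}
Let $n\geq3$.
\begin{enumerate}
\item Every $U\in\gri(V)$ satisfies the conclusions of Proposition~\ref{prop:square}, and has finite codimension in a maximal isotropic subspace.
\item The map $(X,x,z,E,\phi)\mapsto H^0(X-x,E)$ is a bijection from the isomorphism classes of data with canonical determinant onto the maximal isotropic points of $\gr(V)$.
\item If $U$ is maximal isotropic, its curve is given by
$$H^0(X-x,\cO_X)=A_U=\Delta(\wedge^nU)^\perp .$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $v_1,\dots,v_n\in U$ be a $K$-basis of $V$. For $1\leq k\leq n$, the map $(w_J)\mapsto\sum_Jw_J\wedge v_J$, where $J$ runs over the sets of $k-1$ indices, is a surjection from a power of $V$ onto $\wedge^k_KV$. So $\wedge^kU$ is cocompact by Lemma~\ref{lem:basic}(2). Since $n\geq3$, this applies to $k=n-2$. Isotropy says that
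$$\wedge^2U\subseteq(\wedge^{n-2}U)^\perp ,$$
so $\wedge^2U$ is discrete and Proposition~\ref{prop:square} applies. Moreover, every isotropic subspace containing $U$ lies in the discrete subspace $(\wedge^{n-1}U)^\perp\subset V$. This proves (1).

The form is alternating, so $U+\C v$ is isotropic exactly when $v\in(\wedge^{n-1}U)^\perp$. Hence
\begin{equation}\label{eq:maximal}
U\text{ is maximal isotropic}\iff U=(\wedge^{n-1}U)^\perp .
\end{equation}

Next we show that $\eta=\Delta(v_1\wedge\dots\wedge v_n)$ is a rational differential on $\wt X$. By isotropy, $\res(aa'\eta)=0$ for $a\in U_{v_1}$ and $a'\in U_{v_2}$. Let $S$ be a complement of $\wt A\cap U_{v_2}$ in $\wt A$; it is finite dimensional. The infinite dimensional space $\wt A\cap U_{v_1}$ contains some $a\neq0$ with $\res(aS\eta)=0$. Then $a\eta\in\wt A^\perp$, as required.

With $b$ as in \eqref{eq:denominator} and $c=ab^n$, we obtain $c\,\Delta(\wedge^n\wt U)\subseteq\wt A^\perp$. Consequently $U+c\wt U$ is isotropic.

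Suppose now that $U$ is maximal. Then $c\wt U\subseteq U$, so $A:=A_U$ contains $c\wt A$ and lies in $\gr(K)$. The Krichever correspondence gives a datum $(X,x,z,E,\phi)$ for the pair $(A,U)$. The space $\Omega=\Delta(\wedge^nU)$ is an $A$-module of differentials without residue, so $\Omega\subseteq A^\perp$. If $a\in\Omega^\perp$, then $aU\subseteq(\wedge^{n-1}U)^\perp=U$, so $a\in A$. Therefore $\Omega^\perp=A$, and $\Omega=A^\perp$ by Lemma~\ref{lem:basic}(3). Thus $\Delta$ defines a compatible surjection $\delta\colon\wedge^nE\to\omega_X$, and (3) holds.

Finally, consider any datum with a compatible $\delta$, and put $A=H^0(X-x,\cO_X)$ and $U=H^0(X-x,E)$. An $A$-linear map $\wedge^{n-1}_AU\to K\,dz$ has the form $\Delta(v\wedge\,\cdot\,)$ for a unique $v\in V$. Its image is an $A$-module, so it lies in $A^\perp$ if and only if all its residues vanish. That is,
$$(\wedge^{n-1}U)^\perp=\Hom_A(\wedge_A^{n-1}U,A^\perp).$$
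Since \eqref{eq:selfdual} always holds near $x$, it is equivalent to \eqref{eq:maximal}. So the map in (2) is well defined and surjective. It is injective because the surjectivity of $\delta$ gives $A=\Delta(\wedge^nU)^\perp$, and the pair $(A,U)$ determines the datum.
\end{proof}

\section{Prym varieties}

\subsection{Preliminaries}\hfill

\begin{defn}
A point $U\in\gr(V)$ is \emph{geometric} if there exist:
\begin{enumerate}
\item an integral projective curve $X$ with a smooth point $x$ and a formal parameter $z$ at $x$;
\item a reduced projective curve $Y$, a finite morphism $\pi\colon Y\to X$ mapping each component onto $X$, and an action of $G$ on $Y$ over $X$;
\item a $G$-equivariant isomorphism of $K^+$-algebras $\widehat\cO_{Y,\bar y}\simeq V^+$, where $\bar y=\pi^{-1}(x)$;
\item a torsion free sheaf $L$ of rank one on $Y$ with a trivialization $\phi\colon\widehat L_{\bar y}\simeq V^+$,
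\end{enumerate}
such that $U=\phi(H^0(Y-\bar y,L))$.
\end{defn}

A point $U$ is geometric if and only if $A_U$ and $B_U$ are cocompact in $K$ and $V$ respectively. Indeed, given the data, these algebras contain the affine rings of $X-x$ and $Y-\bar y$. Conversely, $A_U$ defines $X$, the $A_U$-algebra $B_U$ defines the sheaf of algebras $\pi_*\cO_Y$ with its $G$-action, and the $B_U$-module $U$ defines $L$. From now on $X$, $Y$ and $L$ denote the data obtained in this way. In the Galois case $B_U^G=A_U$, so $X=Y/G$.

The next proposition does not involve isotropy. It extends to any $G$ the criteria of \cite{LM} (for $G=1$) and of \cite{GMP}, Theorem~4.12 and Corollary~4.13 (for $G=\Z/p$).

\begin{prop}\label{prop:finite}
A point $U\in\gr(V)$ has finite dimensional orbit if and only if it is geometric. If in addition $\tr(B_U)\subseteq A_U$, as happens in the Galois case, then
\begin{equation}\label{eq:tangent}
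T_U\simeq\Ker\big(\tr\colon H^1(Y,\cO_Y)\to H^1(X,\cO_X)\big),
\end{equation}
the tangent space of the generalized Prym variety of $\pi$.
\end{prop}

\begin{proof}
Put $B=B_U$, $V_0=\Ker\tr$ and $P=B\cap V_0$. Since $\fp=\C\oplus V_0$, we have $T_U=V_0/(P+V_0\cap V^+)$. So the orbit is finite dimensional if and only if $P$ is cocompact in $V_0$.

Assume this, and let $f_1,\dots,f_{n-1}\in P$ be a $K$-basis of $V_0$. The orthogonal of $V_0$ for the trace form is $K$, and $f_1\notin K$. Hence $V=V_0+f_1V_0$, and $B\supseteq P+f_1P$ is cocompact. By Lemma~\ref{lem:basic}(4), $\tr(B)$ is discrete. The map $v\mapsto(\tr(vf_j))_j$ has kernel $K$ and sends $B$ into $\tr(B)^{\oplus(n-1)}$. By Lemma~\ref{lem:basic}(4) again, $A_U=B\cap K$ is cocompact in $K$.

Conversely, let $U$ be geometric. Then $B$ is a finite $A_U$-algebra with $B\otimes_{A_U}K=V$. So $\tr(B)$ is a fractional ideal of $A_U$, hence discrete, and $P$ is cocompact by Lemma~\ref{lem:basic}(4).

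If $\tr(B)\subseteq A_U$, then equality holds and $\tr(B)\cap K^+=\C$. In the sequence \eqref{eq:snake} for $B$, $\psi=\tr$ and $\Lambda=V^+$, the first map is then surjective. The rest of the sequence gives \eqref{eq:tangent}.
\end{proof}

\subsection{Characterization of Pryms by a single flow}\hfill

\begin{thm}\label{thm:main}
Let $V$ be a formal covering of degree $n\geq3$, let $G$ be any subgroup of $\aut_KV$, and let $U\in\gri(V)$. The following conditions are equivalent:
\begin{enumerate}
\item the flow of one generating element $f\in V$ is stationary at $U_G$;
\item the orbit $\Pi(U_G)/\bar\Pi^+$ is finite dimensional;
\item $U$ is geometric.
\end{enumerate}
When they hold, $f$ can be chosen in $\fp$, and there is a compatible morphism $\delta\colon\wedge^n\pi_*L\to\omega_X$. The point $U$ is maximal isotropic if and only if $\pi_*L$ has canonical determinant, and in that case \eqref{eq:tangent} holds. If $X$ is smooth of genus $\bar g$, maximality is equivalent to $\chi(U)=(n-2)(1-\bar g)$.
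\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition~\ref{prop:finite}.

$1\implies3$. Take $\wt A$ and $\wt U=\wt AU$ as given by Theorem~\ref{thm:isotropic}(1). The algebra $B_U$ preserves $U$ and commutes with $\wt A$, so it acts on the finite dimensional space $\wt U/U$. A general $\C$-linear combination $h$ of the conjugates of $f$ lies in $B_U$ and has no constant component. Let $q$ be the characteristic polynomial of $h$ on $\wt U/U$.

A non-constant Laurent series is transcendental over $\C$, so $q(h)$ is a unit of $V$. Hence $q(h)\wt U$ is an $\wt A$-module that lies in $\gr(V)$ and is contained in $U$. The annihilator $I\subseteq\wt A$ of the finite dimensional module $\wt U/q(h)\wt U$ has finite codimension, and $IU\subseteq I\wt U\subseteq U$. So $A_U$ is cocompact.

Some monomials $b_1,\dots,b_n$ in the conjugates of $f$ form a $K$-basis of $V$. Then $B_U\supseteq\bigoplus A_Ub_j$ is cocompact too, and $U$ is geometric.

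$3\implies1$. The discriminant of the characteristic polynomial and the norm are non-zero polynomial functions on $V_0=\Ker\tr$, as one sees over an algebraic closure of $K$. The space $P=B_U\cap V_0$ contains a $K$-basis of $V_0$, so it is Zariski dense in $V_0$. Thus some $f_0\in P$ is a unit with $K[f_0]=V$. If $a\in A_U$ has a pole of large order, then $f=af_0\in\fp\cap B_U$ is generating.

Assume now that the conditions hold. The space $\Delta(\wedge^nU)$ is an $A_U$-module without residues, so it lies in $A_U^\perp$; this gives $\delta$. The criterion for maximality is Theorem~\ref{thm:isotropic}. If $U$ is maximal and $b\in B_U$, then
$$\tr(b)\,\Delta(u_1\wedge\dots\wedge u_n)=\sum_i\Delta(u_1\wedge\dots\wedge bu_i\wedge\dots\wedge u_n)$$
has no residue for $u_i\in U$. By Theorem~\ref{thm:isotropic}(3), $\tr(b)\in A_U$, and \eqref{eq:tangent} follows. If $X$ is smooth, $\delta$ is a non-zero map of line bundles. It is an isomorphism exactly when their degrees agree, that is, when $\chi(U)=(n-2)(1-\bar g)$.
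\end{proof}

\begin{cor}\label{cor:prime}
Consider the Galois case with $G=\Z/p$, for an odd prime $p$, and let $U\in\gri(V)$. Exactly one of the following holds:
\begin{enumerate}
\item $T_U=\fp/\fp^+$, that is, there is no linear relation among the Prym flows;
\item $U$ comes from a curve $Y$ with an automorphism of order $p$, and $T_U$ is the tangent space of the generalized Prym variety of $Y\to X=Y/G$.
\end{enumerate}
If $V=\C((z_1))$ and some $f\in\fp\cap B_U$ has a pole of order $k\geq1$, then
$$\dim T_U\leq(p-1)\Big(p_a(X)+\frac{k-1}2\Big).$$
\end{cor}

\begin{proof}
If (1) fails, $\fp\cap B_U$ contains an element outside $V^+$. It is generating by Lemma~\ref{lem:prime}, so Theorem~\ref{thm:main} and Proposition~\ref{prop:finite} give (2).

For the bound, note that $p\nmid k$ because $\tr f\in\C$. Let $H$ be the semigroup of pole orders of $A_U$ with respect to $z$; it has $p_a(X)$ gaps. The pole orders of $B_U$ with respect to $z_1$ include the disjoint sets $pH+jk$, for $0\leq j<p$. Hence
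$$p_a(Y)\leq p\,p_a(X)+\sum_{j=0}^{p-1}\Big\lfloor\frac{jk}p\Big\rfloor=p\,p_a(X)+\frac{(p-1)(k-1)}2 .$$
By \eqref{eq:tangent}, $\dim T_U=p_a(Y)-p_a(X)$.
\end{proof}

\begin{rem}
If $Y$ is smooth and irreducible, then $\pi_*L$ has canonical determinant exactly when $L$ lies in the Prym variety $P_d(Y,\sigma_Y)$ of \cite{GMP} and $\phi$ is compatible in the sense of that paper. Two conventions are needed in reading the statements given there. In Theorem~4.12, singular curves and torsion free sheaves have to be admitted, as is done in \cite{GMPRR}, \S5. In Theorem~4.14, the index has to be fixed, since every subspace of an isotropic subspace is isotropic.
\end{rem}

\subsection{Optimality}\hfill

The next theorem shows that an equation satisfied by all geometric isotropic points is satisfied by all isotropic points. So condition (1) of Theorem~\ref{thm:main} can be neither omitted nor replaced by equations.

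\begin{thm}\label{thm:dense}
Let $n\geq3$. Every Zariski open subset of $\gr(V)$ that contains an isotropic point contains both a geometric isotropic point and an isotropic point $U$ with $T_U=\fp/\fp^+$.
\end{thm}

\begin{proof}
Put $\Lambda_m=z^{-m}V^+$. On the set of points $U$ with $U\cap\Lambda_{-m}=0$ and $U+\Lambda_m=V$, let $\rho_m(U)$ be the image of $U\cap\Lambda_m$ in $\Lambda_m/\Lambda_{-m}$. A regular function on a standard affine chart of $\gr(V)$ involves only finitely many Laurent coefficients. So any neighbourhood of a point $U$ contains the fibre of $\rho_m$ through $U$, for $m$ large. It suffices to find the two points in this fibre, for $U$ isotropic.

\emph{Reduction to the case $A_U\in\gr(K)$.} Let $U'\supseteq U$ be maximal isotropic. Write $U'=U\oplus S$ with $S\subset\Lambda_m$ finite dimensional. If $a\in A_{U'}$ has a pole of large order, then $aU'\cap\Lambda_m=0$. So $S$ has a complement $U''$ in $U'$ that contains $(U\cap\Lambda_m)\oplus aU'$. This $U''$ is isotropic, it lies in the same fibre as $U$, and it is a module over $\C+aA_{U'}$. We replace $U$ by $U''$.

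Let $A=A_U$, let $F$ be its fraction field, and let $v_1,\dots,v_n$ be an $F$-basis of $N=FU$. It is also a $K$-basis of $V$. We write $\gamma\equiv1$ if $\gamma\in\End_KV$ satisfies $(\gamma-1)V^+\subseteq z^{2m}V^+$. If $\gamma\in\SL_K(V)$ and $\gamma\equiv1$, then $\gamma U$ is an isotropic $A$-module in the same fibre as $U$.

\emph{A geometric point.} Choose a uniformizer $t\in F$ at $x$, and $w_i\in\C((z_i))$ with $w_i^{e_i}=t$. The $F$-algebra $V_F=\prod_iF(w_i)$ satisfies $V_F\otimes_FK=V$, and it is dense in $V$. It is $G$-stable, because a $K$-automorphism of $V$ sends each $w_i$ to a root of unity times some $w_j$.

Choose $v_j'\in V_F$ so close to $v_j$ that the map $\gamma_0\colon v_j\mapsto v_j'$ satisfies $\gamma_0\equiv1$. Put $\gamma=c\gamma_0$, where $c=(\det\gamma_0)^{-1/n}\in1+z^{2m}K^+$. Then $\gamma U$ is a finitely generated $A$-module spanning $cV_F$ over $F$. For $b\in V_F$, all the $\sigma(b)$ are $F$-linear endomorphisms of $cV_F$. Clearing denominators, we find $0\neq a\in A$ with $ab\in B_{\gamma U}$. Hence the $A$-module $B_{\gamma U}$ contains a $K$-basis of $V$. It is therefore cocompact, and $\gamma U$ is geometric.

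\emph{A point with independent flows.} Choose a $K^+$-basis of $V^+$, so that $\End_KV=M_n(K)$. Let $F_1\subset K$ be a field, finitely generated over $\C$, that contains $F$, $z$, the coordinates of the $v_j$, and the structure constants of $V$. The field $K$ has infinite transcendence degree over $F_1$. So there is a matrix $\gamma\equiv1$ of determinant $1$ whose entries other than $\gamma_{11}$ are algebraically independent over $F_1$: choose those entries, and solve for $\gamma_{11}$. This $\gamma$ is a generic point of $\SL_n$ over $F_1$.

Let $f\in B_{\gamma U}$. Then $\mu=\gamma^{-1}f\gamma$ preserves $N$, so $\mu\in M_n(F_1)$. The condition that $g\mu g^{-1}$ commute with $V$ is a closed condition on $g\in\SL_n$ defined over $F_1$. It holds for $g=\gamma$, hence for all $g\in\SL_n(K)$. As $V$ is its own centralizer, the conjugates of $\mu$ commute with each other. The conjugates of a non-scalar matrix span a space containing $\mathfrak{sl}_n(K)$, so $\mu$ is a scalar. Thus $B_{\gamma U}\subseteq K$, $\fp\cap B_{\gamma U}=\C$ and $T_{\gamma U}=\fp/\fp^+$.
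\end{proof}

\begin{rem}\label{rem:sharp}
The other two hypotheses of Theorem~\ref{thm:main} are also needed. Consider
$$W=\C[z^{-2}]\oplus\C[z^{-2}]\,z^{-1}e^z\in\gr(K).$$
If $hW\subseteq W$, then $h=a+bz^{-1}e^z$ with $a,b\in\C[z^{-2}]$. The condition $hz^{-1}e^z\in W$ forces $b=0$, because $e^z$ is transcendental over $\C(z)$. So the stabilizer of $W$ is $\C[z^{-2}]$.

Let $V=K^n$, with any $G$. For $U=W^{\oplus n}$ we have $B_U=\C[z^{-2}]^{\oplus n}$. This algebra contains infinitely many independent generating elements of $\fp$, but it is not cocompact. So isotropy cannot be dropped.

For $n=2$ the form $\res\Delta$ is symplectic. Identify $K\,dz$ with $K$ and take for $\Delta$ the standard determinant. Then $U=W\oplus W^\perp$ is maximal isotropic, and again $B_U=\C[z^{-2}]^{\oplus2}$. So Theorems~\ref{thm:isotropic} and~\ref{thm:main} both fail for $n=2$.
\end{rem}

\section{Equations of the moduli space of bundles with canonical determinant}

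Let $n\geq3$, and let $(X,x,z,E,\phi)$ be a datum with canonical determinant and with $X$ smooth. Put $A=H^0(X-x,\cO_X)$ and $U=H^0(X-x,E)$. We now show that near $U$ the equations \eqref{eq:isotropic} have no infinitesimal solutions other than the deformations of the datum.

Let $\fg$ be the Lie algebra of $\C$-linear maps $D\colon V\to V$ for which there is a vector field $\xi\in K\partial_z$, the symbol of $D$, such that
$$D(av)=aD(v)+\xi(a)v,\qquad
\sum_i\Delta(v_1\wedge\dots\wedge Dv_i\wedge\dots\wedge v_n)={\mathcal L}_\xi\Delta(v_1\wedge\dots\wedge v_n)$$
for $a\in K$ and $v,v_i\in V$. Here ${\mathcal L}_\xi$ is the Lie derivative. The elements with symbol zero form $\mathfrak{sl}_K(V)$. Every $\xi=h\partial_z$ is a symbol: in a basis of volume $dz$, take $D=h\partial_z+h'/n$. Lie derivatives of differentials have no residue, so $\fg$ acts by vector fields on $\gri(V)$.

Algebras of this type are known to uniformize moduli spaces of curves with bundles (\cite{BS,GHMP}). What we need is that $\gri(V)$ has no further tangent directions.

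\begin{lem}\label{lem:transitive}
The map $\fg\to T_U\gri(V)$ is surjective.
\end{lem}

\begin{proof}
A tangent vector is a linear map $\theta\colon U\to V/U$ such that
\begin{equation}\label{eq:linear}
\sum_i\res\Delta(u_1\wedge\dots\wedge\theta u_i\wedge\dots\wedge u_n)=0\qquad\text{for all }u_j\in U .
\end{equation}
For $a\in A$ put $\theta_a=\theta a-a\theta$ and
$$\beta_a(u_1,\dots,u_n)=\res\Delta(\theta_au_1\wedge u_2\wedge\dots\wedge u_n).$$
This form is alternating in $u_2,\dots,u_n$, and a factor from $A$ can be moved freely among those arguments. Subtract \eqref{eq:linear} for $(u_1,au_2,u_3,\dots)$ from \eqref{eq:linear} for $(au_1,u_2,u_3,\dots)$. The terms with $i\geq3$ cancel, and we obtain
$$\beta_a(u_1,u_2,u_3,\dots)+\beta_a(u_2,u_1,u_3,\dots)=0 .$$
So $\beta_a$ is alternating in all its arguments. Since $n\geq3$, a factor from $A$ can be moved between the second and third arguments, and therefore between any two. Thus $\beta_a$ is a linear form on $\wedge^n_AU\simeq A^\perp$.

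By Lemma~\ref{lem:basic}(3), this form is the residue pairing with a unique element $\partial(a)\in K/A$. By \eqref{eq:maximal}, $\theta_au=\partial(a)u$ in $V/U$ for all $u\in U$. The identity $\theta_{aa'}=\theta_aa'+a\theta_{a'}$ shows that $\partial\colon A\to K/A$ is a derivation. As $\Omega_{A/\C}$ is projective, $\partial$ lifts to a derivation $A\to K$, which is the restriction of some $\xi\in K\partial_z$.

After subtracting from $\theta$ an element of $\fg$ with symbol $\xi$, we may assume that $\theta$ is $A$-linear. The $A$-module $U$ is projective and $U\otimes_AK=V$, so $\theta$ is induced by some $\mu\in\End_KV$. Now \eqref{eq:linear} says that $\tr\mu\in\Delta(\wedge^nU)^\perp=A$. Hence $\mu-\frac1n\tr\mu\in\mathfrak{sl}_K(V)$ also induces $\theta$.
\end{proof}

\begin{thm}\label{thm:moduli}
Let $R$ be a local artinian $\C$-algebra with residue field $\C$ and maximal ideal $\fm$. The $R$-valued points of $\gri(V)$ lifting $U$ are the submodules $\exp(D)(U\otimes R)$, with $D\in\fg\otimes\fm$. The Krichever map identifies them with the deformations over $R$ of $(X,x,z,E,\phi)$ with canonical determinant. In particular, $\gri(V)$ is formally smooth at $U$, and its completion at $U$ is that of the moduli space of such data.
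\end{thm}

\begin{proof}
The group $\exp(\fg\otimes\fm)$ preserves $\res\Delta$, so it acts on the set of isotropic lifts of $U$. We prove that the action is transitive by induction on $\dim_\C R$.

Let $U_R$ be a lift, and take $0\neq\epsilon\in\fm$ with $\epsilon\fm=0$. By induction we may assume that $U_R$ coincides with $U\otimes R$ modulo $\epsilon$. Then $U_R$ is the graph of $\epsilon\theta$ for a map $\theta\colon U\to V/U$ satisfying \eqref{eq:linear}. By Lemma~\ref{lem:transitive}, $U_R=\exp(\epsilon D)(U\otimes R)$ for some $D\in\fg$. This proves the first assertion, and formal smoothness follows from it.

Write $U_R=g(U\otimes R)$, where $g=\exp D$ and $D$ has symbol $\xi$. The map $g$ is semilinear with respect to the automorphism $\bar g=\exp\xi$ of $K\otimes R$, and $\Delta\circ\wedge^ng=\bar g\circ\Delta$. Therefore $A_R=\bar g(A\otimes R)$ is a subalgebra and an $R$-valued point of $\gr(K)$. Moreover $U_R$ is a projective $A_R$-module of rank $n$, and $\Delta$ identifies its determinant with $\Omega_{A_R/R}$. The Krichever construction over $R$ (\cite{MP}, Theorem~6.4; \cite{GHMP}) glues $(A_R,U_R)$ with $(R[[z]],V^+\otimes R)$ to give a deformation of the datum.

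Conversely, a deformation gives an isotropic point by the residue theorem. It is recovered from that point, because $A_R=\Delta(\wedge^nU_R)^\perp$.
\end{proof}

\begin{thebibliography}{GMPRR}

\bibitem[Ab]{Ab} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang--Baxter equation and a new proof of the Belavin--Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem[AMP]{AMP} A. \'Alvarez V\'azquez, J. M. Mu\~noz Porras and F. J. Plaza Mart\'{\i}n, \emph{The algebraic formalism of soliton equations over arbitrary base fields}, arXiv:alg-geom/9606009.

\bibitem[BCZ]{BCZ} C. Bachoc, A. Couvreur and G. Z\'emor, \emph{Towards a function field version of Freiman's theorem}, arXiv:1709.00087.

\bibitem[BS]{BS} A. A. Beilinson and V. V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem[CHIY]{CHIY} W. R. Casper, E. Horozov, P. Iliev and M. Yakimov, \emph{A Burchnall--Chaundy--Krichever theory for fractional differential operators}, arXiv:2108.12010.

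\bibitem[CZ]{CZ} A. Couvreur and G. Z\'emor, \emph{Freiman's $3k-4$ theorem for function fields}, arXiv:2408.00183.

\bibitem[GHMP]{GHMP} E. G\'omez Gonz\'alez, D. Hern\'andez Serrano, J. M. Mu\~noz Porras and F. J. Plaza Mart\'{\i}n, \emph{Uniformization of the moduli space of pairs consisting of a curve and a vector bundle}, arXiv:1001.1719.

\bibitem[GMP]{GMP} E. G\'omez Gonz\'alez, J. M. Mu\~noz Porras and F. J. Plaza Mart\'{\i}n, \emph{Prym varieties, curves with automorphisms and the Sato Grassmannian}, Math. Ann. \textbf{327} (2003), 609--639; arXiv:math/0207202.

\bibitem[GMPRR]{GMPRR} E. G\'omez Gonz\'alez, J. M. Mu\~noz Porras, F. J. Plaza Mart\'{\i}n, S. Recillas and R. E. Rodr\'{\i}guez, \emph{A solution of the Schottky-type problem for curves with automorphisms}, arXiv:math/0506194.

\bibitem[Kr]{Kr} I. Krichever, \emph{Characterizing Jacobians of algebraic curves with involution}, arXiv:2109.13161.

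\bibitem[LM]{LM} Y. Li and M. Mulase, \emph{Prym varieties and integrable systems}, Comm. Anal. Geom. \textbf{5} (1997), 279--332.

\bibitem[M1]{Mul} M. Mulase, \emph{Cohomological structure in soliton equations and Jacobian varieties}, J. Differential Geom. \textbf{19} (1984), 403--430.

\bibitem[M2]{Mul2} M. Mulase, \emph{Category of vector bundles on algebraic curves and infinite dimensional Grassmannians}, Internat. J. Math. \textbf{1} (1990), 293--342.

\bibitem[MP]{MP} J. M. Mu\~noz Porras and F. J. Plaza Mart\'{\i}n, \emph{Equations of the moduli of pointed curves in the infinite Grassmannian}, J. Differential Geom. \textbf{51} (1999), 431--469.

\bibitem[Pl]{Pl} F. J. Plaza Mart\'{\i}n, \emph{Prym varieties and the infinite Grassmannian}, arXiv:alg-geom/9706009.

\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

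\bibitem[Sh]{Sh} T. Shiota, \emph{Prym varieties and soliton equations}, in Infinite-dimensional Lie algebras and groups, World Scientific (1989), 407--448.

\end{thebibliography}

\end{document}
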